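# A short proof of the Harnack inequality for non-uniformly elliptic equations in non-divergence form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowman proved a Harnack inequality for $a_{ij}\partial_{ij}u=0$ when $\lambda(x)I\le (a_{ij})\le I$ and $1/\lambda\in L^p$ with $p$ large. We derive it from a single level-set inequality, which follows from one application of the area formula. The proof uses no covering theorem, doubling lemma or convex envelope. It also gives a smaller constant and the larger range $p>d(d-1)$.

## 1. Introduction

Throughout, $\lambda$ is a continuous function with values in $(0,1]$, and

$$\mathcal P^-_\lambda(X)=\lambda\operatorname{tr}X^+-\operatorname{tr}X^-,\qquad \mathcal P^+_\lambda(X)=-\mathcal P^-_\lambda(-X).$$

A continuous function $u$ is a *supersolution* if $\mathcal P^-_{\lambda(x)}(D^2u)\le0$ in the viscosity sense. It is a *solution* if also $\mathcal P^+_{\lambda(x)}(D^2u)\ge0$, that is, if $-u$ is a supersolution too. Put

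$$\Gamma=\Big(\frac1{|B_5|}\int_{B_5}\lambda^{-p}\Big)^{1/p}\ge1 .$$

### Known results

For constant $\lambda$, the Harnack inequality is due to Krylov and Safonov [KS]. For $1/\lambda\in L^d$, Armstrong and Smart [AS] proved decay of oscillation. The best Harnack inequality known to me in this setting is the following.

**Theorem A** (Bowman [B, Theorem 1.5]). *Let $p>p(d):=\frac{d-1}2\big(d+2+\sqrt{d(d+4)}\big)$ and $\Gamma<\infty$. Every nonnegative solution in $B_5\subset\mathbb R^d$ satisfies*

$$\sup_{B_1}u\le \exp\big(c(d,p)\Gamma^\nu\big)\inf_{B_1}u\qquad\text{for all }\ \nu>\nu_0:=\frac{dp^2}{(p-d+1)^2-dp(d-1)} .$$

Bowman also shows that the inequality fails when $p<d-1$ and $d\ge3$, and conjectures that it holds for $p>d-1$.

The proof in [B] is the only one I know. It uses three separate contact arguments, with paraboloids, singular cusps and double exponential barriers. It also needs a Besicovitch covering, sorted into good and bad balls, and a coupled recursion for levels and measures.

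For constant $\lambda$, Mooney [M] proved the weak Harnack inequality without coverings. He uses convex envelopes, a radial barrier, and an induction with a boundary-layer dichotomy. Kim and Lee [KL] adapted the envelope method to $1/\lambda\in L^p$ and obtained logarithmic Hessian estimates.

### What is new

Let $d\ge2$, and set

$$\ell=2\log(2d/\lambda),\qquad H=\lambda^{1-d}\,\ell,\qquad\text{so that } H\ge\ell\ge1 .$$

**Theorem 1.** *Let $q>d$. Every nonnegative solution in $B_5$ satisfies*

$$\sup_{B_1}u\le\exp\bigg(C(d,q)\Big(\int_{B_4}H^q\Big)^{\frac1{q-d}}\bigg)\inf_{B_1}u .$$

**Corollary 2.** *Let $p>d(d-1)$, $\Gamma<\infty$ and $\nu>\frac{(d-1)p}{p-d(d-1)}$. Every nonnegative solution in $B_5$ satisfies*

$$\sup_{B_1}u\le\exp\big(C(d,p,\nu)\,\Gamma^\nu\big)\inf_{B_1}u .$$

*Proof.* Take $q=d+p/\nu$ in Theorem 1. Then $(d-1)q<p$, so $H^q\le C\lambda^{-p}$. Also $p/(q-d)=\nu$. ∎

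**Corollary 2 contains Theorem A.** We have $p(d)>d^2-1>d(d-1)$. For $p>p(d)$, the denominator of $\nu_0$ is positive and smaller than $p^2-dp(d-1)$, so $\nu_0>\frac{dp}{p-d(d-1)}$. Hence Corollary 2 applies with $\nu=\nu_0$, and its constant then depends only on $d$ and $p$. Larger $\nu$ follow because $\Gamma\ge1$. (For $d=1$ solutions are affine, and Theorem A is trivial.)

For example, the threshold for $p$ drops from $2+\sqrt3$ to $2$ when $d=2$, and from $5+\sqrt{21}$ to $6$ when $d=3$. We do not treat the range $d-1\le p\le d(d-1)$.

The main novelty is the proof, which rests on the following inequality.

**Lemma 3.** *Let $u>0$ be a supersolution in an open ball $B$ with centre $x_0$. For every $T\ge4u(x_0)$,*

$$\big|B\cap\{u>T\}\big|\ \le\ C(d)\int_{B\cap\{(\lambda/2d)^2\,T\,\le\, u\,\le\, T\}}\lambda^{1-d}. \tag{1}$$

The usual method raises a paraboloid of fixed opening until it touches $u$. We instead fix the height of a paraboloid and *widen* it until it touches $\sqrt u$. The square of a paraboloid is strongly convex in the radial direction near its zero set, so the equation prevents contact far below the top. Thus (1) compares a whole superlevel set with one band of levels just beneath it, in the same ball. This is why no covering is needed.

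**Credit.** Applying the area formula to contact points of paraboloids goes back to Cabré [Ca] and Savin [S]. The observation that one eigenvalue costs nothing, which gives $\lambda^{1-d}$ rather than $\lambda^{-d}$, appears in [M] and [B]. The absorption in §3.1 parallels a summation over Hessian level sets in [KL]. The chain of points in §3.2 is the classical last step of the Krylov–Safonov argument; see [CC, §4.2].

### Standard tools

We use three standard facts. The first two serve only to justify computing as if $u$ were smooth.

**(F1) Inf-convolution** [CC, §5.1]. Let $u>0$ be a supersolution near a closed ball $\overline B$. There are semiconcave functions $0<u_j\le u$ and continuous functions $0<\lambda_j\le1$, converging uniformly on $\overline B$ to $u$ and $\lambda$, such that $\mathcal P^-_{\lambda_j}(D^2u_j)\le0$ a.e. in $B$. One takes $u_j(x)=\min_y\{u(y)+j|x-y|^2\}$, with $y$ in a slightly larger closed ball. One takes $\lambda_j(x)$ to be the minimum of $\lambda$ within distance $(\operatorname{osc}u/j)^{1/2}$ of $x$.

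**(F2) Semiconcave functions.** If $w$ is semiconcave in $B$, then $\nabla w$ is differentiable a.e. (Alexandrov's theorem). Suppose that at each point of a compact subset of $B$, the function $w$ is touched from below in $B$ by a paraboloid, with uniformly bounded openings. Then $\nabla w$ exists and is Lipschitz on that subset. See [EG, §6.4] and, for example, [IS, §3].

**(F3) Area formula** [EG, §3.3]. If $E\subset\mathbb R^n$ is compact and $\Psi:E\to\mathbb R^n$ is Lipschitz, then $|\Psi(E)|\le\int_E|\det D\Psi|$.

## 2. Proof of Lemma 3

By exhausting $B$ with concentric balls and rescaling, we may assume that $B=B_1$, that $T=1$, and that the hypotheses hold near $\overline B$.

By (F1) we may also assume that $u$ is semiconcave and $\mathcal P^-_\lambda(D^2u)\le0$ a.e. Indeed, (1) passes to the limit by Fatou's lemma: the set on the left is defined by a strict inequality, and the set on the right by non-strict ones.

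Put $w=\sqrt u$. Then $w$ is positive and semiconcave, and $w(0)\le\frac12$.

**Step 1: widen a paraboloid until it touches.** For $x\in\overline B$, $t\in[\frac23,1]$ and $r\in(0,\frac23]$, let

$$P_{x,t,r}(y)=t\Big(1-\frac{|y-(1-r)x|^2}{r^2}\Big).$$

This function is at most $1$. It is positive exactly on the ball $(1-r)x+rB$, which lies in $B\cap B_{2r}(x)$.

Let $E$ be the set of pairs $(y,r)$ such that some $P_{x,t,r}$ touches $w$ from below on $\overline B$ at $y$. Since $w>0$, every such $y$ lies in the open ball $B$.

Suppose $u(x)>1$ and $t\in[\frac23,1]$. For small $r$ we have $P_{x,t,r}<w$ on $\overline B$. On the other hand, for $x\in B$,

$$P_{x,t,2/3}(0)=t\big(1-|x|^2/4\big)>\tfrac12\ge w(0).$$

So $P_{x,t,r}$ touches $w$ from below for some $r\in(0,\frac23)$.

At a contact point $y$, define $\xi\in B$ by the first equation below, and put $\delta=1-|\xi|^2$. Then

$$y=(1-r)x+r\xi,\qquad w(y)=t\delta,\qquad r\nabla w(y)=-2t\xi . \tag{2}$$

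These equations give $t=\frac12\big(w+\sqrt{w^2+r^2|\nabla w|^2}\big)$, then $\xi$, then $x$, as smooth functions of $(y,r,w(y),\nabla w(y))$. They therefore define a map $\Psi(y,r)=(x,t)$, and we have shown that

$$\Psi(E)\supset\big(B\cap\{u>1\}\big)\times[\tfrac23,1].$$

By (F2), $\Psi$ is Lipschitz on each compact set $E\cap\{r\ge1/j\}$. So (F3), in $\mathbb R^{d+1}$, gives

$$\tfrac13\big|B\cap\{u>1\}\big|\le\int_E|\det D\Psi|\,\mathrm dy\,\mathrm dr. \tag{3}$$

The computations in Steps 2 and 3 hold at almost every $(y,r)\in E$.

**Step 2: use the equation.** Contact from below gives

$$N:=I+\frac{r^2}{2t}D^2w\ge0 .$$

By (2),

$$D^2u=2wD^2w+2\nabla w\otimes\nabla w=\frac{4t^2\delta}{r^2}\,(Q-I),\qquad\text{where } Q:=N+\frac2\delta\,\xi\otimes\xi .$$

Hence $\mathcal P^-_\lambda(Q-I)\le0$. So the eigenvalues $0\le\mu_1\le\dots\le\mu_d$ of $Q$ satisfy $\mu_1\le1$ and $\lambda(\mu_d-1)\le d-1$. In particular $\mu_d\le d/\lambda$. It follows that

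$$\det N\le\det Q\le\Big(\frac d\lambda\Big)^{d-1},\qquad \frac1\delta=1+\frac{|\xi|^2}{\delta}\le1+\frac{\mu_d}2\le\frac d\lambda . \tag{4}$$

Since $u(y)=t^2\delta^2$, the second bound shows that $y$ belongs to

$$S:=B\cap\{(\lambda/2d)^2\le u\le1\}.$$

**Step 3: compute the Jacobian.** Differentiating the middle equation of (2), and using the other two, gives

$$\delta\,\mathrm dt=\nabla w\cdot(\mathrm dy-r\,\mathrm d\xi)=\nabla w\cdot\big((1-r)\,\mathrm dx+(\xi-x)\,\mathrm dr\big). \tag{5}$$

Subtracting multiples of the $x$-rows of $D\Psi$ from its $t$-row, we obtain

$$|\det D\Psi|=\delta^{-1}\,|\nabla w\cdot(\xi-x)|\;|\det D_yx| .$$

Next, differentiate $(1-r)x=y+\frac{r^2}{2t}\nabla w$ with $r$ fixed. By (2) and (5),

$$(1-r)\,\mathrm dx=N\,\mathrm dy+\frac rt\,\xi\,\mathrm dt=N\,\mathrm dy-\frac{2(1-r)}\delta\,\xi\,(\xi\cdot\mathrm dx).$$

That is,

$$(1-r)\Big(I+\frac2\delta\,\xi\otimes\xi\Big)D_yx=N .$$

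The matrix in brackets has determinant $(1+|\xi|^2)/\delta\ge1/\delta$, and $1-r\ge\frac13$. So $|\det D_yx|\le3^d\delta\det N$. With $|\xi-x|\le2$ and (4), this gives

$$|\det D\Psi|\le C(d)\,\lambda(y)^{1-d}\,|\nabla w(y)| .$$

**Step 4: integrate.** By (2), $r|\nabla w(y)|\le2$ on $E$. So for each $y$, the integral of $|\nabla w(y)|$ over $\{r:(y,r)\in E\}$ is at most $2$. Since $y\in S$ almost everywhere on $E$, (3) yields

$$\big|B\cap\{u>1\}\big|\le C(d)\int_S\lambda^{1-d}. \qquad ∎$$

## 3. Proof of Theorem 1

Constants now depend only on $d$ and $q$. Replacing $u$ by $u+\varepsilon$, we may assume $u>0$.

Fix $x_0,x_1\in B_1$ and normalise so that $u(x_0)=\frac14$. Put $B=B_3(x_0)\subset B_4$ and $v=\max(\log u,0)$. Note that $u$ is bounded on $B$.

Let $M=v(x_1)$, so that $u(x_1)\le4e^Mu(x_0)$. Since $H\ge1$, it suffices to prove that

$$M^{q-d}\le C\int_BH^q\qquad\text{whenever } M\ge1. \tag{6}$$

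### 3.1. Integrate the lemma over all levels

For $\tau>0$, Lemma 3 with $T=e^\tau$ gives

$$|B\cap\{v>\tau\}|\le C\int_{B\cap\{v\le\tau\le v+\ell\}}\lambda^{1-d}.$$

Multiply by $q\tau^{q-1}$ and integrate in $\tau$. By Fubini's theorem, the bound $\ell\le H$, and Young's inequality,

$$\int_Bv^q\le C\int_BH\,(v+H)^{q-1}\le\frac12\int_Bv^q+C\int_BH^q .$$

Therefore

$$\int_Bv^q\le C\int_BH^q. \tag{7}$$

### 3.2. Sum the lemma along a chain of points

Start from $x_1$. Given $x_k\in B$, let $r_k>0$ be the largest radius such that

$$B_{r_k}(x_k)\subset B\cap\{u<\tfrac98u(x_k)\}.$$

If the closure of this ball meets $\partial B$, stop. Otherwise choose $x_{k+1}\in\partial B_{r_k}(x_k)$ with $u(x_{k+1})=\frac98u(x_k)$. Since $u$ is bounded on $B$, the process stops. Thus

$$\sum_kr_k\ge\operatorname{dist}(x_1,\partial B)\ge1,\qquad v_k:=v(x_k)=M+(k-1)\log\tfrac98 .$$

Apply Lemma 3 in $B_{r_k}(x_k)$ to the positive supersolution $\frac98u(x_k)-u$, with $T=\frac12u(x_k)$. This supersolution is at most $T$ exactly on

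$$S_k:=B_{r_k}(x_k)\cap\{u\ge\tfrac58u(x_k)\}.$$

Hence

$$|B_{r_k}|\le|S_k|+C\int_{S_k}\lambda^{1-d}\le C\int_{S_k}H .$$

On $S_k$ we have $|v-v_k|\le\frac12$. So $v_k\le2v$ there, and no point lies in more than nine of the sets $S_k$. By Hölder's inequality and (7),

$$\sum_kv_k^{q-1}r_k^d\le C\int_BHv^{q-1}\le C\int_BH^q .$$

Finally, $\frac{q-1}{d-1}>1$ because $q>d$. So Hölder's inequality for sums gives

$$1\le\Big(\sum_kr_k\Big)^d\le\Big(\sum_kv_k^{q-1}r_k^d\Big)\Big(\sum_kv_k^{-\frac{q-1}{d-1}}\Big)^{d-1}\le C\,M^{d-q}\int_BH^q .$$

This is (6), and Theorem 1 is proved. ∎

## 4. Two remarks

1. The proof of (7) works for every positive supersolution and every $q\ge1$. For $p>d-1$, it bounds the moments of $\log_+u$ of every order below $p/(d-1)$. The corresponding range in [B, Proposition 1.1] is below $(p-d+1)/d$.

2. For constant $\lambda$, Lemma 3 gives the Krylov–Safonov $L^\varepsilon$ estimate at once. Put $m(T)=|B\cap\{u>T\}|$, $\theta=(\lambda/3d)^2$ and $A=C(d)\lambda^{1-d}$. Then (1) gives $m(T)\le A\big(m(\theta T)-m(T)\big)$. Hence $m(T)\le\frac A{A+1}\,m(\theta T)$ for all $T\ge4u(x_0)$, which is power decay.
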